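\documentclass[11pt,a4paper]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathrm K}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vb}[1]{\mathcal{#1}}
\newcommand{\tr}{\mathsf T}
\newcommand{\tw}[1]{\widetilde{#1}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\gF}[1]{F_\gamma^{#1}}
\newcommand{\cF}[1]{F_{\mathit{clas}}^{#1}}

\begin{document}
\title{The $\lambda$-structure on the Grothendieck-Witt ring\\ via contravariant forms}
\author{Claude}
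\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Zibrowius proved that exterior powers make the Grothendieck-Witt ring of a scheme over a field of characteristic not two a (special) $\lambda$-ring. We give a short proof in which Gaussian elimination and Witt cancellation replace the representation theory of orthogonal groups. Combined with a theorem of Serre, the argument extends to all schemes.
\end{abstract}

\tableofcontents

\section*{Introduction}
In this article, we give an elementary proof of the following theorem of Zibrowius \cite[Thm~2]{Zib18}.

\begin{mainthm}\label{thm:main}
Let $X$ be a scheme over a field $k$ of characteristic not two. Then $\GW(X)$ is a $\lambda$-ring, with operations induced by the exterior powers of symmetric bundles.
\end{mainthm}

Here ``$\lambda$-ring'' means ``special $\lambda$-ring'', so the substance of the theorem is a pair of universal formulas for $\lambda^n(xy)$ and $\lambda^m(\lambda^n x)$. For the spectrum of a field, the result is due to McGarraghy \cite{McG}, and the formulas can be checked on diagonal forms. For a general scheme, no splitting principle reduces them to the diagonal case \cite[\S3]{Zib18}. We know of two earlier treatments:
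\begin{itemize}
\item Zibrowius uses \'etale torsors under products of {\bf orthogonal groups} to reduce to the corresponding statement for symmetric representation rings. That statement is the main theorem of a separate paper \cite{Zib15}. Its proof describes these rings in terms of simple modules and then analyses, in turn, the representations of extended tori, of special orthogonal groups and of orthogonal groups.
\item Fasel and Haution \cite{FH} treat quasi-compact quasi-separated $\ZZ[\frac12]$-schemes with an ample family of line bundles, and include symplectic forms. They proceed by {\bf reduction to $\QQ$}, where they invoke \cite{Zib15}.
\end{itemize}

We work with general linear groups instead. In local bases, a symmetric bundle is given by transition matrices and Gram matrices. Both are points of $\GL_r$, and the relations between them involve only multiplication and transposition. So any representation of $\GL_r$ that respects transposition can be applied to all these matrices to produce a new symmetric bundle. The forms carried by such representations are not invariant but \emph{contravariant}: $\form{gu}{v}=\form{u}{g^\tr v}$. This is what makes the problem easy. An invariant form pairs the weight $\mu$ with $-\mu$, so a maximal torus sees only a hyperbolic form away from weight zero. A contravariant form restricts to a non-degenerate form on every weight space, and a short induction shows that these restrictions determine the class of the new bundle in $\GW(X)$ (Proposition~\ref{prop:weights}). The two formulas then reduce to the identities of symmetric polynomials that define them.

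Apart from formalities on $\lambda$-rings, the proof needs only the weight decomposition for a split torus and Witt's theorems on forms over a field. It uses neither the \'etale topology nor any classification of representations, and it does not assume the analogous theorem in K-theory. If we do admit the main input of the latter, a theorem of Serre, a few more lines remove the hypothesis on~$X$.

\begin{mainthm}\label{thm:all}
The conclusion of Theorem~\ref{thm:main} holds for every scheme $X$, whether or not two is invertible on $X$.
\end{mainthm}

Zibrowius applies Theorem~\ref{thm:main} to the $\gamma$-filtration. For completeness, we also prove his comparison theorem \cite[Thm~1]{Zib18}, for which the pre-$\lambda$-structure turns out to suffice. The filtrations involved are recalled in Section~\ref{sec:gamma}.

\begin{mainthm}\label{thm:gamma}
Let $X$ be an integral scheme over a field $k$ of characteristic not two.
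\begin{enumerate}
\item[(1)] On $\GW(k)$, the $\gamma$-filtration and the fundamental filtration coincide.
\item[(2)] We have $\gF{i}\GW(X)=\cF{i}\GW(X)$ for $i=1,2$, and $\gF3\GW(X)\subseteq\cF3\GW(X)$. The last inclusion can be strict.
\item[(3)] Each $\gF{i}\GW(X)$ lies in the $i$-th step of the unramified filtration.
\end{enumerate}
\end{mainthm}

Several ingredients are borrowed. The strategy of checking the $\lambda$-identities on representations of $\GL_r\times\GL_s$ is that of \cite[Exp.~VI]{SGA6} and \cite{Serre}. Our construction of the pre-$\lambda$-structure is a condensed form of the one in \cite{Zib15,Zib18}. Contravariant forms, and their uniqueness on highest weight modules, are classical (see \cite[II.8]{Jantzen}); Lemma~\ref{lem:top} is a version of this uniqueness. Recording a form weight by weight is in the spirit of Vogan's signature characters \cite{Vogan}. Symmetric representation rings for a duality twisted by an involution of the group are studied, by means of highest weights, in \cite[\S2.3]{HRZ}. What we add is the observation that contravariant forms can be twisted by arbitrary symmetric bundles, and the resulting proof of Theorems~\ref{thm:main} and~\ref{thm:all}.

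\section{Generalities}
\subsection{$\lambda$-rings}\label{sec:lambda}
A {\bf pre-$\lambda$-ring} is a commutative ring $A$ with a group homomorphism
\[
\lambda_t\colon A\to \Lambda(A):=1+tA[[t]],\qquad \lambda_t(x)=1+xt+\lambda^2(x)t^2+\cdots.
\]
It is a {\bf $\lambda$-ring} if $\lambda_t(1)=1+t$ and, for all $m,n\geq1$,
\begin{align}
\lambda^n(xy)&=P_n(\lambda^1x,\dots,\lambda^nx;\lambda^1y,\dots,\lambda^ny),\label{eq:product}\\
\lambda^m(\lambda^nx)&=P_{m,n}(\lambda^1x,\dots,\lambda^{mn}x).\label{eq:composition}
\end{align}
The integral polynomials on the right are defined in terms of the elementary symmetric polynomials $\sigma_i$: for finite lists of variables $\xi$ and $\eta$ of any lengths,
\begin{align}
\sigma_n\big((\xi_i\eta_j)_{i,j}\big)&=P_n(\sigma_1(\xi),\dots,\sigma_n(\xi);\sigma_1(\eta),\dots,\sigma_n(\eta)),\label{eq:Pn}\\
\sigma_m\big((\xi_{i_1}\cdots\xi_{i_n})_{i_1<\dots<i_n}\big)&=P_{m,n}(\sigma_1(\xi),\dots,\sigma_{mn}(\xi)).\label{eq:Pmn}
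\end{align}

It suffices to check \eqref{eq:product} and \eqref{eq:composition} on additive generators of $A$. Indeed, these polynomials make $\Lambda(A)$ a $\lambda$-ring, functorially in the ring $A$ \cite[\S1]{AT}. Equation \eqref{eq:product} says that $\lambda_t$ preserves products, which is a bi-additive condition. Once $\lambda_t$ is a ring homomorphism, \eqref{eq:composition} says that the two additive maps $\Lambda(\lambda_t)\circ\lambda_t$ and $\lambda_t\circ\lambda_t$ from $A$ to $\Lambda(\Lambda(A))$ agree.

\subsection{Symmetric bundles}
A {\bf symmetric bundle} over a scheme $X$ is a vector bundle $\vb E$ with a non-degenerate symmetric bilinear form; $-\vb E$ is the same bundle with the negative form. Subbundles are locally direct summands. A subbundle $\vb N$ is {\bf isotropic} if $\vb N\subseteq\vb N^\perp$, and a {\bf Lagrangian} if $\vb N=\vb N^\perp$. For example, any vector bundle $\vb L$ is a Lagrangian of the hyperbolic bundle $H(\vb L)=\vb L\oplus\vb L^\vee$.

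The {\bf Grothendieck-Witt ring} $\GW(X)$ is the Grothendieck group of symmetric bundles under $\perp$, modulo the relations $[\vb M]=[H(\vb L)]$ for $\vb L$ a Lagrangian of $\vb M$. The product is induced by $\otimes$. If $0\to\vb A\to\vb B\to\vb C\to0$ is an exact sequence of vector bundles, then $\vb A\oplus\vb C^\vee$ is a Lagrangian of $H(\vb B)$. So $H$ induces a homomorphism $\K(X)\to\GW(X)$. The next lemma is the usual sub-Lagrangian reduction \cite[Lemma~5.3]{QSS}.

\begin{lem}\label{lem:reduction}
If $\vb N\subseteq\vb E$ is isotropic, then $[\vb E]=[\vb N^\perp/\vb N]+[H(\vb N)]$.
\end{lem}
\begin{proof}
Put $\vb Q=\vb N^\perp/\vb N$. The diagonal maps embed $\vb N^\perp$ in $\vb E\perp-\vb Q$ and $\vb Q$ in $\vb Q\perp-\vb Q$ as isotropic subbundles of half rank, hence as Lagrangians. Subtracting the two relations gives $[\vb E]-[\vb Q]=[H(\vb N^\perp)]-[H(\vb Q)]=[H(\vb N)]$.
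\end{proof}

The following lemma is needed only for disconnected schemes.

\begin{lem}\label{lem:union}
If $X=\coprod_iX_i$, then $\GW(X)\to\prod_i\GW(X_i)$ is injective.
\end{lem}
\begin{proof}
The defining relations are closed under sums. So $[\vb E]=[\vb F]$ if and only if there is an isometry
\[
\vb E\perp\vb M_1\perp H(\vb L_2)\perp\vb C\;\cong\;\vb F\perp H(\vb L_1)\perp\vb M_2\perp\vb C
\]
for some symmetric bundles $\vb C,\vb M_1,\vb M_2$ and Lagrangians $\vb L_j\subseteq\vb M_j$. Such data over each $X_i$ constitute such data over $X$.
\end{proof}

\section{The $\lambda$-structure}
\subsection{The pre-$\lambda$-structure}
The exterior power $\Lambda^n\vb E$ of a symmetric bundle is a symmetric bundle, with form
$\form{x_1\wedge\dots\wedge x_n}{y_1\wedge\dots\wedge y_n}=\det(\form{x_i}{y_j})$.

\begin{prop}\label{prop:pre}
For any scheme $X$, setting $\lambda^n[\vb E]=[\Lambda^n\vb E]$ defines a pre-$\lambda$-structure on $\GW(X)$, with $\lambda_t(1)=1+t$.
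\end{prop}
\begin{proof}
The usual decomposition of $\Lambda^n(\vb E\perp\vb F)$ into the summands $\Lambda^i\vb E\otimes\Lambda^{n-i}\vb F$ is orthogonal and respects the forms, so $\lambda_t$ takes orthogonal sums to products. It remains to show that, if $\vb M$ has a Lagrangian $\vb L$, then $[\Lambda^n\vb M]$ depends only on~$\vb L$.

Let $\vb M^i$ be the image of $\Lambda^i\vb L\otimes\Lambda^{n-i}\vb M$ in $\Lambda^n\vb M$, with $\vb M^{n+1}=0$. The sequence $0\to\vb L\to\vb M\to\vb L^\vee\to0$ splits locally, so the $\vb M^i$ are subbundles, and canonically
\[
\vb M^i/\vb M^{i+1}\cong\Lambda^i\vb L\otimes\Lambda^{n-i}\vb L^\vee .
\]
Put $m=\lfloor n/2\rfloor$ and $\vb N=\vb M^{m+1}$. An $n\times n$ matrix with a zero block of size $(m+1)\times(n-m)$ has determinant zero. Hence $\vb M^{n-m}\subseteq\vb N^\perp$, and a comparison of ranks gives equality. In particular, $\vb N$ is isotropic. Its class in $\K(X)$ depends only on $\vb L$. The quotient $\vb N^\perp/\vb N$ vanishes for odd $n$. For $n=2m$ it is $\Lambda^m\vb L\otimes\Lambda^m\vb L^\vee$, and as
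$\det\left(\begin{smallmatrix}0&A\\B&*\end{smallmatrix}\right)=(-1)^m\det A\det B$ for $m\times m$ blocks, its form is
\[
\form{a\otimes\phi}{b\otimes\psi}=(-1)^m\psi(a)\phi(b).
\]
This too depends only on $\vb L$, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\subsection{The $\lambda$-identities}\label{sec:identities}
Let $k$ be a field of characteristic not two, and let $G=\GL_r\times\GL_s$ over $k$, viewed as a group of block diagonal matrices. A $G$-module is a finite-dimensional algebraic representation. Identities involving elements of $G$ are meant to hold for points with values in any commutative $k$-algebra. Every $G$-module $U$ is the direct sum of its weight spaces $U_\mu$ for $\mu\in\ZZ^{r+s}$, where a diagonal matrix $d$ acts on $U_\mu$ by $d^\mu=\prod_id_i^{\mu_i}$. We order the weights lexicographically.

\subsubsection*{Contravariant modules}
\begin{defn}
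A {\bf contravariant module} is a $G$-module $U$ with a non-degenerate symmetric bilinear form such that $\form{gu}{v}=\form{u}{g^\tr v}$ for all $g\in G$ and $u,v\in U$.
\end{defn}

The trivial module $k$ and the standard modules $V=k^r$ and $W=k^s$ are contravariant for the dot product. Orthogonal sums, tensor products and exterior powers of contravariant modules are contravariant. For any $G$-module $N$, so is the hyperbolic space $H(N)=N\oplus N^\vee$, provided $G$ acts on $N^\vee$ by $(g\phi)(u)=\phi(g^\tr u)$. Note that $H(N)_\mu=H(N_\mu)$.

In a contravariant module, the orthogonal complement of a submodule is a submodule. As diagonal matrices are symmetric, distinct weight spaces are orthogonal, so each weight space is non-degenerate.

\begin{lem}\label{lem:top}
Let $U$ and $U'$ be contravariant modules with the same largest weight~$\mu$. Let $v\in U_\mu$ and $v'\in U'_\mu$ satisfy $\form vv=\form{v'}{v'}$, and let $M$ and $M'$ be the submodules they generate. Then there is a $G$-equivariant isometry
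\[
M/(M\cap M^\perp)\cong M'/(M'\cap M'^\perp).
\]
\end{lem}
\begin{proof}
Let $e_{ij}(z)\in G$ be an elementary matrix with $i<j$, and write $e_{ij}(z)v=v+\sum_{n>0}z^nv_n$. For diagonal $d$ we have $d\,e_{ij}(z)=e_{ij}(zd_i/d_j)\,d$, so $d$ acts on $v_n$ by $d^\mu(d_i/d_j)^n$. This weight is larger than $\mu$. Thus $v_n=0$, and $e_{ij}(z)$ fixes $v$.

By Gaussian elimination over the function field of $G$, the generic element of $G$ factors as $g=p^\tr d\,q$, where $d$ is diagonal and $p$ and $q$ are products of such elementary matrices. Therefore
\[
\form{v}{gv}=\form{pv}{d\,qv}=d^\mu\form vv .
\]
The same holds for $v'$, so the regular functions $\form v{gv}$ and $\form{v'}{gv'}$ on $G$ are equal. Evaluating them at $g^\tr h$, we obtain
\begin{equation}\label{eq:gram}
\form{gv}{hv}=\form{gv'}{hv'}\qquad\text{for all }g,h\in G.
\end{equation}

Choose a basis $(f_\alpha)$ of $k[G]$, and write $gv=\sum f_\alpha(g)u_\alpha$ and $gv'=\sum f_\alpha(g)u'_\alpha$. The $u_\alpha$ span $M$, the $u'_\alpha$ span $M'$, and the pairs $(u_\alpha,u'_\alpha)$ span the submodule $D\subseteq U\oplus U'$ generated by $(v,v')$. Comparing coefficients in \eqref{eq:gram} gives $\form{u_\alpha}{u_\beta}=\form{u'_\alpha}{u'_\beta}$. So the forms on $M$ and $M'$ pull back to the same form along the surjections $M\leftarrow D\to M'$. Both quotients in the statement are thereby identified with the quotient of $D$ by the radical of this form.
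\end{proof}

\subsubsection*{Twisting by symmetric bundles}
Let $\vb E$ and $\vb F$ be symmetric bundles of constant ranks $r$ and $s$ over a $k$-scheme $X$. Choose bases of both over the members $X_i$ of a Zariski cover. The transition matrices $g_{ij}\in G(X_i\cap X_j)$ and the Gram matrices $b_i\in G(X_i)$ of $\vb E\perp\vb F$ satisfy
\begin{equation}\label{eq:cocycle}
b_i^\tr=b_i,\qquad b_j=g_{ij}^\tr\,b_i\,g_{ij}.
\end{equation}
For a $G$-module $U$, let $\tw U$ be the vector bundle whose sections are the families of sections $u_i$ of $U\otimes\vb O_{X_i}$ with $u_i=g_{ij}u_j$. The functor $U\mapsto\tw U$ is exact. If $U$ is contravariant, we equip $\tw U$ with the form given over $X_i$ by
\[
(u,v)\mapsto\form{u_i}{b_iv_i}.
\]
These local forms agree on overlaps, since
$\form{g_{ij}u_j}{b_ig_{ij}v_j}=\form{u_j}{b_jv_j}$ by \eqref{eq:cocycle}. They are symmetric because $b_i^\tr=b_i$, and non-degenerate because $b_i$ is invertible. Thus $\tw U$ is a symmetric bundle, the {\bf twist} of $U$.

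By construction, the twists of $k$, $V$ and $W$ are the unit form, $\vb E$ and $\vb F$. Twisting commutes with $\perp$, $\otimes$ and $\Lambda^n$, because $g_{ij}$ and $b_i$ act on sums, tensor products and exterior powers factor by factor.

\begin{lem}\label{lem:twist}
Let $N$ be an isotropic submodule of a contravariant module $U$. Then $U$ and $(N^\perp/N)\perp H(N)$ have isometric weight spaces, and their twists have the same class in $\GW(X)$.
\end{lem}
\begin{proof}
The second module has weight spaces $(N_\mu^\perp/N_\mu)\perp H(N_\mu)$, with the complement taken in $U_\mu$. This is isometric to $U_\mu$, since a totally isotropic subspace extends to a hyperbolic subspace of twice its dimension \cite[I.3]{Lam}.

Each $b_i$ maps $N\otimes\vb O_{X_i}$ onto itself. So the orthogonal complement of $\tw N$ in $\tw U$ is the twist of $N^\perp$, and $\tw N^\perp/\tw N$ is the twist of $N^\perp/N$ as a symmetric bundle. For the same reason, $\tw N$ is a Lagrangian of the twist of $H(N)$. Now apply Lemma~\ref{lem:reduction}.
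\end{proof}

\begin{prop}\label{prop:weights}
Let $U$ and $U'$ be contravariant modules such that $U_\nu$ and $U'_\nu$ are isometric for every weight $\nu$. Then $[\tw U]=[\tw{U'}]$ in $\GW(X)$.
\end{prop}
\begin{proof}
We use induction on $\dim U$, the case $U=0$ being trivial. Let $\mu$ be the largest weight. As the characteristic is not two, there is a vector $v\in U_\mu$ with $\form vv\neq0$. Let $v'\in U'_\mu$ be its image under an isometry. Let $M$ and $M'$ be the submodules generated by $v$ and $v'$, and put $N=M\cap M^\perp$ and $N'=M'\cap M'^\perp$.

The submodule $S=M/N$ of $N^\perp/N$ is non-zero and non-degenerate, so it is an orthogonal summand. Likewise $M'/N'$ is an orthogonal summand of $N'^\perp/N'$, and $M'/N'\cong S$ by Lemma~\ref{lem:top}. So there are contravariant modules $C$ and $C'$, of dimension less than $\dim U$, such that
\[
(N^\perp/N)\perp H(N)\cong S\perp C,\qquad (N'^\perp/N')\perp H(N')\cong S\perp C'.
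\]
By Lemma~\ref{lem:twist}, $S_\nu\perp C_\nu\cong U_\nu\cong U'_\nu\cong S_\nu\perp C'_\nu$ for every $\nu$. Witt cancellation \cite[I.4]{Lam} gives $C_\nu\cong C'_\nu$. By the same lemma and the induction hypothesis,
\[
[\tw U]=[\tw S]+[\tw C]=[\tw S]+[\tw{C'}]=[\tw{U'}].\qedhere
\]
\end{proof}

\subsubsection*{Proof of the identities}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pre} and Section~\ref{sec:lambda}, we need only check \eqref{eq:product} and \eqref{eq:composition} for classes $x=[\vb E]$ and $y=[\vb F]$ of symmetric bundles. By Lemma~\ref{lem:union}, we may assume that these have constant ranks $r$ and $s$.

Write $P_n=P_n^+-P_n^-$, where $P_n^\pm$ have non-negative coefficients. Reading sums as $\perp$ and products as $\otimes$, form the contravariant modules
\[
U=\Lambda^n(V\otimes W)\perp P_n^-(\Lambda^\bullet V;\Lambda^\bullet W),\qquad U'=P_n^+(\Lambda^\bullet V;\Lambda^\bullet W).
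\]
The modules $V$ and $W$ have orthonormal bases of weight vectors. This property passes to orthogonal sums, tensor products and exterior powers, so all weight spaces of $U$ and $U'$ have orthonormal bases. Their dimensions are the coefficients of the polynomials
\[
\sigma_n\big((\xi_i\eta_j)_{i,j}\big)+P_n^-(\sigma_\bullet(\xi);\sigma_\bullet(\eta))\qquad\text{and}\qquad P_n^+(\sigma_\bullet(\xi);\sigma_\bullet(\eta))
\]
in $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_s$, and these polynomials are equal by \eqref{eq:Pn}. Proposition~\ref{prop:weights} gives $[\tw U]=[\tw{U'}]$, which is \eqref{eq:product}. For \eqref{eq:composition}, apply the same argument to
\[
U=\Lambda^m(\Lambda^nV)\perp P_{m,n}^-(\Lambda^\bullet V),\qquad U'=P_{m,n}^+(\Lambda^\bullet V),
\]
using \eqref{eq:Pmn} in place of \eqref{eq:Pn}.
\end{proof}

\section{Arbitrary schemes}
Now consider $G=\GL_r\times\GL_s$ over $\ZZ$. A {\bf lattice} is a representation of $G$ on a free abelian group of finite rank. Serre proved that, for a split reductive group over $\ZZ$, extension of scalars is an isomorphism from the Grothendieck group of the exact category of lattices to that of the category of representations over $\QQ$ \cite[\S2.3 and Thm~5]{Serre}. The idea of using this theorem to compare Grothendieck-Witt classes over $\QQ$ is taken from \cite[\S3]{FH}.

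\begin{proof}[Proof of Theorem~\ref{thm:all}]
The twisting construction applies unchanged to lattices, and to unimodular contravariant forms on them, over any scheme $X$. It is exact, since exact sequences of lattices split as sequences of abelian groups. Each pair $U,U'$ in the proof of Theorem~\ref{thm:main} is defined over $\ZZ$, and again it suffices to show that $[\tw U]=[\tw{U'}]$.

The forms on $U_\QQ$ and $U'_\QQ$ are positive definite. So when we run the induction of Proposition~\ref{prop:weights} over $\QQ$, we have $N=N'=0$ at every step, and we obtain an equivariant isometry $\phi\colon U_\QQ\to U'_\QQ$. Let $L$ be the intersection of its graph with $U\oplus U'$. If the integer $c\neq0$ clears the denominators of $\phi$, then $L$ is the kernel of the morphism of lattices $(u,u')\mapsto c(\phi u-u')$. Hence $L$ is $G$-stable, and a direct summand as an abelian group. It is its own orthogonal complement in $U\perp-U'$, because this is true over~$\QQ$.

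As in Lemma~\ref{lem:twist}, it follows that $\tw L$ is a Lagrangian of $\tw U\perp-\tw{U'}$. The diagonal is a Lagrangian of $\tw{U'}\perp-\tw{U'}$. Therefore
\[
[\tw U]-[\tw{U'}]=[H(\tw L)]-[H(\tw{U'})].
\]
Since $L_\QQ\cong U'_\QQ$, Serre's theorem and the exactness of twisting show that $\tw L$ and $\tw{U'}$ have the same class in $\K(X)$. So the right-hand side vanishes.
\end{proof}

\section{The $\gamma$-filtration}\label{sec:gamma}
In this section we prove Theorem~\ref{thm:gamma}, with $X$ and $k$ as in its statement. Put $\gamma_t=\sum_i\gamma^it^i:=\lambda_{t/(1-t)}$. Then $\gF1\GW(X)$ is defined as the kernel of the rank, and $\gF n\GW(X)$ as the additive span of the products $\prod_j\gamma^{i_j}(x_j)$ with $x_j\in\gF1\GW(X)$ and $\sum_ji_j\geq n$.

For any scheme $Y$, let $J\subseteq\GW(Y)$ be the additive span of the elements $u-1$, where $u$ is the class of a symmetric line bundle. It is closed under products, as $(u-1)(v-1)=(uv-1)-(u-1)-(v-1)$. Since $\gamma_t(u-1)=1+(u-1)t$ and $\gamma_t$ takes sums to products,
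\begin{equation}\label{eq:J}
\gamma^i(J)\subseteq J^i\qquad\text{for all }i\geq1.
\end{equation}

\subsection{Comparison with the fundamental and unramified filtrations}
The {\bf fundamental filtration} on the Grothendieck-Witt ring of a field consists of the powers of the kernel of the rank. If $K$ is the function field of $X$, the {\bf unramified filtration} is the preimage of the fundamental filtration under $\GW(X)\to\GW(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}, (1) and (3)]
Forms over $k$ are diagonalizable, so $\gF1\GW(k)=J$. Thus $J^n\subseteq\gF n\GW(k)$ by definition, and the reverse inclusion follows from \eqref{eq:J}. This proves (1). The map $\GW(X)\to\GW(K)$ commutes with the rank and with the operations $\gamma^i$, so (3) follows from (1) applied to $K$.
\end{proof}

\subsection{Comparison with the classical filtration}
We use the following standard properties of Stiefel-Whitney classes \cite[\S\S1,\,5]{EKV}. The total class $w=1+w_1+w_2+\cdots$ is a natural homomorphism from the additive group of $\GW(X)$ to the units of $\prod_iH^i_{\mathit{et}}(X,\ZZ/2)$. The class $w_1$ identifies the group of symmetric line bundles with $H^1_{\mathit{et}}(X,\ZZ/2)$, the higher classes of line bundles vanish, and $w_1(\vb E)=w_1(\det\vb E)$. Finally, the classes are constructed on the scheme of non-degenerate lines in $\vb E$, whose mod-two cohomology is free over that of $X$ of rank $\operatorname{rank}\vb E$. By iterating this construction, any finite set of symmetric bundles can be split into orthogonal sums of line bundles by a morphism $Y\to X$ that is injective on mod-two cohomology.

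The {\bf classical filtration} is defined as follows: $\cF1\GW(X)$ is the kernel of the rank, and $\cF{i+1}\GW(X)$ is the kernel of $w_i$ on $\cF i\GW(X)$ for $i=1,2$. The first half of the next proof follows \cite[\S4.2]{Zib18}, and the second is the usual argument from K-theory (cf.\ \cite[III, \S1]{FL}).

\begin{proof}[Proof of Theorem~\ref{thm:gamma}, (2)]
For $i=1$ there is nothing to prove. If $u,v,z$ are classes of symmetric line bundles with first Stiefel-Whitney classes $a,b,c$, then
\[
w\big(z(u-1)(v-1)\big)=\frac{(1+a+b+c)(1+c)}{(1+a+c)(1+b+c)}=1+ab+(\text{terms of degree}\geq3).
\]
So $w_1$ vanishes on $J^2$. As the terms of degree at most two do not depend on $z$, both $w_1$ and $w_2$ vanish on $J^3$. Given $x\in\gF n\GW(X)$, choose $Y\to X$ as above so as to split all bundles occurring in an expression for $x$. By \eqref{eq:J}, $x$ pulls back to an element of $J^n$. Hence $\gF n\GW(X)\subseteq\cF n\GW(X)$ for $n=2,3$.

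Conversely, for $\vb E$ of rank $r$, the series
$\gamma_t([\vb E]-r)=\sum_{i=0}^r[\Lambda^i\vb E]\,t^i(1-t)^{r-i}$
is a polynomial. Setting $t=1$ gives
\[
[\det\vb E]\equiv1+[\vb E]-r\mod\gF2\GW(X).
\]
Any element of $\cF2\GW(X)$ is a difference $[\vb E]-[\vb F]$ of symmetric bundles with equal ranks and isometric determinants, so it lies in $\gF2\GW(X)$. The example below shows that the third inclusion can be strict.
\end{proof}

\begin{example}[$\PP^2$]
Consider $a=[H(\vb O(1))]-[H(\vb O)]\in\GW(\PP^2_k)$, as in \cite[\S5]{Zib18}. Both terms have determinant $\langle-1\rangle$, so $w_1(a)=0$. Hence $w(2a)=w(a)^2$ has no terms of degree one or two, and $2a\in\cF3\GW(\PP^2_k)$.

The forgetful map to $\K(\PP^2_k)=\ZZ[h]/(h^3)$, where $h=[\vb O(1)]-1$, respects the $\gamma$-filtrations and sends $2a$ to $2h^2\neq0$. But $\K(\PP^2_k)$ is spanned by line bundles, so the argument for \eqref{eq:J} gives $\gF3\K(\PP^2_k)\subseteq(h)^3=0$. Thus $2a\notin\gF3\GW(\PP^2_k)$.
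\end{example}

\end{document}
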